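\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\1}{\mathbf{1}_{\Omega_1}}
\newcommand{\U}{\boldsymbol{U}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hm}{\widehat m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\title{On extinction and bistability in prey-predator dynamics
with protection zone and directed population flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the time-dependent prey-predator model of Kuto and Oeda, in which the
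prey has a protection zone and the predator follows a far-sighted flux of
strength $\alpha$. We first prove that all nonnegative solutions are global and
bounded, in every dimension and without smallness assumptions. We then
determine the large time behavior of all solutions in a planar habitat, when
$\alpha$ is large, the predator can live without the prey, and the growth rate
$\lambda$ of the prey is at most a small multiple of $(\log\alpha)^{-4}$. Every
solution converges to a steady state. Below a sharp threshold $\lambda_*$ of
order $\alpha^{-1/2}$, the prey dies out whenever predators are present. Above
it, the system is bistable: extinction of the prey and coexistence are both
stable, and their basins are separated by the stable set of a single unstable
steady state.
\end{abstract}

\section{Introduction}
A \emph{protection zone} is a part of a habitat that an endangered species can
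use and its enemy cannot. The basic question about such a zone is dynamical:
starting from the present populations, will the protected species survive?

Reaction-diffusion models with protected regions go back to L\'opez-G\'omez and
Sabina de Lis \cite{LGS}. For a prey-predator system, Du and Shi \cite{DS} found
a critical size of the zone above which the prey survives however fast the
predator grows. Oeda \cite{Oe} added cross-diffusion. With nonlinear diffusion
the comparison principle is lost, and most of the known results concern steady
states.

Predators also search for their prey. One of the movement rules described by
Okubo and Levin \cite{OL} lets the probability of a jump depend on the prey
density at the point of arrival. Kuto and Oeda \cite{KO} combined this
far-sighted rule with a protection zone. Let $\Omega\subset\mathbb R^N$,
$N\ge2$, and $\Omega_0$ be smooth bounded domains such that
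$\overline\Omega_0\subset\Omega$ and
$\Omega_1:=\Omega\setminus\overline\Omega_0$ is connected. Their model is
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u+u(\lambda-u-b\1v),&x\in\Omega,\ t>0,\\
v_t=\Delta v+\alpha\nabla\cdot\bigl[u^2\nabla(v/u)\bigr]+v(\mu+cu-v),
&x\in\Omega_1,\ t>0,\\
\partial_nu=0\ \text{on }\partial\Omega,\quad
\partial_nv=0\ \text{on }\partial\Omega_1,&t>0,\\
u(\cdot,0)=u_0\ge0,\quad v(\cdot,0)=v_0\ge0.
\end{cases}
\end{equation}
Here $u$ and $v$ are the densities of prey and predator, $\1$ is the indicator
function of $\Omega_1$, and $u^2\nabla(v/u)$ stands for $u\nabla v-v\nabla u$.
The constants $\lambda,b,c,\alpha$ are positive and $\mu$ is real. On the
interface $\Sigma:=\partial\Omega_0$, the normal $n$ points into the protection
zone $\Omega_0$.

In \cite{KO}, local-in-time solutions are constructed for $N=2$, and the
stationary problem is studied by bifurcation theory. For $\mu>0$, coexistence
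states bifurcate from $(0,\mu)$ at $\lambda=\sigma_1$, the first Neumann
eigenvalue of $-\Delta+b\mu\1$ in $\Omega$. For large $\alpha$ the branch bends
backward, and the diagram conjectured in \cite[Figure 4]{KO} has a turning point
near $\lambda=0$. This suggests that an eager predator lets the prey survive at
very low growth rates. It remained open whether the evolution behaves in this
way, and even whether solutions exist for all time.

The closest results on the evolution concern habitats without a protection
zone. Heihoff and Yokota \cite{HY} obtained bounded solutions for $N=2$, weak
solutions for $N=3$, and convergence under a smallness condition on the flux.
Kato and Kuto \cite{KK} treated a cooperative system in convex domains with
$N\le3$, and proved convergence for large random diffusion. For the related
chemotaxis-consumption system, Shi, Wang and Yang \cite{SWY} recently proved
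global classical solvability in every dimension.

The purpose of this paper is twofold. We prove that \eqref{P} is globally well
posed and dissipative for all $N$ and all coefficients (Theorem \ref{global}).
We then give a complete description of its large time behavior, for $N=2$ and
arbitrary initial data, in a range of large $\alpha$ and small $\lambda$ that
extends far beyond the turning point (Theorem \ref{main}).

The main difficulty is visible in the balance law
\begin{equation}\label{mass}
\frac{d}{dt}\int_{\Omega_1}v
=-\alpha\int_\Sigma v\,\partial_nu+\int_{\Omega_1}v(\mu+cu-v).
\end{equation}
The condition $\partial_nv=0$ is not a no-flux condition on $\Sigma$. Predators
are lost where $\partial_nu>0$ and gained where $\partial_nu<0$, so even an
$L^1$ bound is not immediate. We use three observations. First, the negative
part of $\partial_nu$ is only logarithmic in the size of $v$. Second, the ratio
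$v/u$ dissipates convex entropies for every $\alpha$. Third, in the derivative
of
\[
\frac12\int_\Omega|\nabla\log u|^2+b\int_{\Omega_1}\frac{v}{1+\alpha u},
\]
the leading contributions of predation and directed flux cancel, and no
interface term appears.

The paper is arranged as follows. Section 2 proves global solvability. Section
3 states the results on the large time behavior. Section 4 constructs the
steady states and a Lyapunov functional near them. Section 5 shows that no
other limiting behavior is possible.

\section{Global-in-time solvability}
We write $\|\cdot\|_p$ for the $L^p$ norm and $\av f_O$ for the mean of $f$
over $O$. Integrals that contain $v$ are taken over $\Omega_1$. Put
\[
w=\alpha u,\qquad a=1+w,\qquad F=\lambda-u-b\1v,\qquad G=\mu+cu-v.
\]
Then the equations in \eqref{P} become
\begin{equation}\label{W}
\begin{aligned}
w_t&=\Delta w+wF,\\
v_t&=a\Delta v-v\Delta w+vG=\nabla\cdot(a\nabla v-v\nabla w)+vG.
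\end{aligned}
\end{equation}

Fix $q>N+2$. Let $X\subset C^1(\overline\Omega)\times C^1(\overline\Omega_1)$
be the space of pairs in $W^{2-2/q,q}(\Omega)\times W^{2-2/q,q}(\Omega_1)$ that
satisfy the Neumann conditions. The principal part of \eqref{W} is triangular
with elliptic diagonal entries, so it has maximal $L^q$ regularity. By the
theory of quasilinear equations \cite[Chapter 5]{PS}, nonnegative data in $X$
yield a unique maximal solution of class $W^{2,1}_q$. It depends continuously
on the data, it is global if its orbit is relatively compact in $X$, and the
principle of linearized stability holds. The solution is nonnegative. We record
two consequences of the linear theory.
\begin{itemize}
\item[(R)] Bounds for $u,w,v$ on a time interval give local $W^{2,1}_p$ bounds
for $w$, and then for $v$, away from the left endpoint, for every $p<\infty$.
Hence a bounded solution is global and has a relatively compact orbit in $X$.
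\item[(H)] In the same situation, $\max v(t)\le C\min v(t)$. Indeed, $v$ solves
a linear Neumann problem with potential $G-\Delta w\in L^q$. The Harnack
inequality \cite{AS}, applied after reflection, bounds the maximum at a
slightly earlier time by $C\min v(t)$, and the maximum grows only by a bounded
factor in between. In particular, $v\equiv0$ or $v>0$ for $t>0$.
\end{itemize}
The same alternative holds for $u$. By (R), the solutions of \cite{KO} with
$H^{1+\varepsilon}$ data belong to $X$ for $t>0$, so our results apply to them.

\begin{thm}\label{global}
Let $N\ge2$. For all nonnegative $(u_0,v_0)\in X$, the solution of \eqref{P} is
global and bounded. There is a constant $C$, independent of the data, such that
\[
\limsup_{t\to\infty}\|u(t)\|_\infty\le\lambda,\qquad
\limsup_{t\to\infty}\|v(t)\|_\infty\le C.
\]
\end{thm}

In the next three lemmas we consider a solution on $[t-\tau,t]$, where
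$0<\tau\le1$, such that
\[
\max\{\lambda,u\}\le\bar u,\qquad w\le S,\qquad 0<v\le\bar v,
\]
with $S\ge2$. Constants $C$ may depend on $\Omega,\Omega_0,b,c,\mu,\tau,\bar u$,
but not on $\alpha,S,\bar v$. The exponent $\kappa\ge1$ depends only on $N$ and
$b$, and may increase from line to line.

\begin{lem}\label{interface}
One has $\partial_nw(\cdot,t)\ge-CS\log(e+\bar v)$ on $\Sigma$.
\end{lem}

\begin{proof}
Let $\zeta=\zeta_1(y)\zeta_2(s)\ge0$ be smooth, where
$\zeta_1\in C_c^\infty(\Omega)$ equals $1$ near $\Sigma$, $\zeta_2(t-\tau)=0$
and $\zeta_2(t)=1$. With $f=b\1\zeta wv\ge0$,
\[
(\partial_s-\Delta)(\zeta w)
=w\{\zeta_s+\Delta\zeta+\zeta(\lambda-u)\}-2\nabla\cdot(w\nabla\zeta)-f.
\]
Thus $\zeta w=h-\cH*f$, where $\cH$ is the Gauss kernel. Since $\nabla\zeta=0$
near $\Sigma$, we have $|h|+|\nabla h|\le CS$ on $\Sigma\times\{t\}$. As
$w\ge0$, also $\cH*f\le CS$ there.

Let $x\in\Sigma$. The interior ball condition for $\Omega_0$ gives
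$(x-y)\cdot n(x)\ge-C|x-y|^2$ for $y\in\Omega_1$. With
$\xi=|x-y|^2/(4(t-s))$, it follows that
\[
-\partial_n(\cH*f)(x,t)=\iint\frac{(x-y)\cdot n}{2(t-s)}\,\cH f
\ge-C\iint\xi\,\cH f.
\]
For $k\ge1$ we have $\xi\le k+4e^{-k/4}e^{\xi/2}$, and
$\int e^{\xi/2}\cH\,dy=2^{N/2}$. Hence
$\iint\xi\cH f\le CS(k+e^{-k/4}\bar v)$. Take $k=4\log(e+\bar v)$.
\end{proof}

Functionals of the form $\int v^pw^{-k}$ are familiar from chemotaxis with
singular sensitivity \cite{Wi}. For the present flux they satisfy the following
identity, which for $\delta=0$ is the entropy identity for $v/w$.

\begin{lem}\label{identity}
Let $p>1$, $0\le\delta<1$ and $w+\delta>0$. Put $k=(p-1)(1-\delta)$,
\[
\Phi=v^p(w+\delta)^{-k},\qquad \xi_2=\nabla\log(w+\delta),\qquad
\xi_1=\nabla\log v-(1-\delta)\xi_2,
\]
and $Q=p(p-1)a(|\xi_1|^2-\delta\,\xi_1\cdot\xi_2)+k\delta|\xi_2|^2$. Then
\begin{equation}\label{id}
\Phi_t+\Phi Q=\nabla\cdot\bigl[\Phi(pa\nabla\log v-p\nabla w-k\xi_2)\bigr]
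+\Phi\Bigl(pG-\frac{kwF}{w+\delta}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
The chain rule gives \eqref{id} with $Q$ replaced by
\[
p\{(p-1)\nabla\log v-k\xi_2\}\cdot\{a\nabla\log v-\nabla w\}
-k\{p\nabla\log v-(k+1)\xi_2\}\cdot\xi_2 .
\]
The three braces equal $(p-1)\xi_1$, $a\xi_1+(1-\delta-\delta a)\xi_2$ and
$p\xi_1-\delta\xi_2$, respectively. Substitution gives the result.
\end{proof}

We shall use the trace inequality
\begin{equation}\label{trace}
\int_\Sigma y^2\le\epsilon\|\nabla y\|_2^2+C\epsilon^{-1}\|y\|_2^2
\qquad(0<\epsilon\le1).
\end{equation}
We also use the standard bounds for the Neumann heat kernel $\cH_O(x,y,s)$ of
a smooth bounded domain $O$. For $0<s\le1$ and $d=|x-y|+\sqrt s$,
\begin{equation}\label{kernel}
C^{-1}s^{-N/2}e^{-C|x-y|^2/s}\le\cH_O\le Cd^{-N},\qquad
|\nabla_x\cH_O|\le Cd^{-N-1}.
\end{equation}

\begin{lem}\label{bound}
Suppose that $\partial_nw\ge-L$ on $\Sigma\times[t-\tau,t]$, where $L\ge S$.
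Then $\|v(t)\|_\infty\le C_SL^\kappa$. If $N=2$, then $C_S$ is independent of
$S$.
\end{lem}

\begin{proof}
Fix $p\in(1,2)$ with $b(p-1)<p$, and let $\delta=1/(2p(1+S))$. Then
\begin{equation}\label{coer}
Q\ge\frac{p-1}2(|\xi_1|^2+\delta|\xi_2|^2),\qquad
pG-\frac{kwF}{w+\delta}\le C-\frac vC .
\end{equation}

\emph{Step 1: an $L^p$ bound.} The quantities $(w+\delta)^{\pm1}$ and
$1/\delta$ are at most $CS$. Integrate \eqref{id}, and absorb the term on
$\Sigma$ by \eqref{trace} with $y=v^{p/2}$. For $Y=\int\Phi$ this gives
$Y'\le CL^\kappa Y-Y^{1+1/p}/(CL^\kappa)$. Consequently
\begin{equation}\label{Lp}
\|v(s)\|_p\le CL^\kappa\qquad(t-3\tau/4\le s\le t).
\end{equation}

\emph{Step 2: a gradient bound.} We claim that, for some $p_1>N$,
\begin{equation}\label{grad}
\|\nabla w(s)\|_{p_1}\le C_SL^\kappa\qquad(t-\tau/4\le s\le t).
\end{equation}
If $N=2$, choose $p_1>2$ with $1/p-1/p_1<1/2$. Then \eqref{grad} follows from
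\eqref{Lp} and Duhamel's formula, with a constant independent of $S$.

Let $N\ge3$. In the rest of this step constants may depend on $S$. As in
\cite{SWY}, the heat kernel will show that a consumed quantity is nearly
constant at most small scales. Fix $x_0\in\overline\Omega_1$ and
$t_0\in[t-\tau/2,t]$, and put
\[
B_r=\{x\in\Omega_1:|x-x_0|<r\},\quad Q_r=B_r\times(t_0-r^2,t_0),\quad
V(r)=\av v_{Q_r}.
\]
We consider $r\le r_0:=\sigma/L$, with a small $\sigma>0$ to be chosen.
Multiply \eqref{id} by the square of a cut-off function, and use
\eqref{trace}, \eqref{coer} and $Lr\le1$. For $y=v^{p/2}$ and
$r/2\le r_1<r_2\le r$, we get
\[
\sup_{t_0-r_1^2<s<t_0}\int_{B_{r_1}}y^2
+\iint_{Q_{r_1}}(|\nabla y|^2+y^2|\nabla w|^2)
\le\frac{C}{(r_2-r_1)^2}\iint_{Q_{r_2}}y^2.
\]
By the parabolic Sobolev inequality, $v$ satisfies a reverse H\"older
inequality from $L^p(Q_{r_2})$ to $L^{p(1+2/N)}(Q_{r_1})$. Interpolation with
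$L^1$ and the usual absorption over the radii give
$\av{v^p}_{Q_{3r/4}}^{1/p}\le CV(r)$. Hence
\begin{equation}\label{RH}
\av{(v+r|\nabla v|+rv|\nabla w|)^p}_{Q_{r/2}}^{1/p}\le CV(r).
\end{equation}

Call $r$ \emph{good} if
$\int_{t_0-r^2}^{t_0-\sigma r^2}\int_{B_r}|\nabla w|^2\le\sigma r^N$. Let $r$
be good and $\bar a(s)=\av{a(s)}_{B_r}$. By the inequalities of Poincar\'e and
Chebyshev, $|a-\bar a|+r|\nabla w|\le\sigma^{1/3}$ outside a subset of $Q_r$ of
relative measure at most $C\sigma^{1/3}$. With
$\sigma'=\sigma^{(p-1)/(3p)}$, \eqref{RH} yields
\begin{equation}\label{small}
\av{r|a-\bar a||\nabla v|+rv|\nabla w|}_{Q_{r/2}}\le C\sigma'V(r).
\end{equation}
For $0<\theta\le1/8$, let $\varphi\ge0$ solve the backward Neumann problem
\[
-\varphi_s=\bar a(s)\Delta\varphi+|Q_{\theta r}|^{-1}\mathbf 1_{Q_{\theta r}}
\quad\text{in }\Omega_1,\qquad\varphi(t_0)=0.
\]
After a change of time, \eqref{kernel} shows that $\varphi+r|\nabla\varphi|$ is
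at most $C_\theta r^{-N}$ everywhere, and at most $Cr^{-N}$ outside $Q_{r/4}$.
Let $\zeta$ be a parabolic cut-off function for $Q_{r/2}$ that equals $1$ on
$Q_{r/4}$. Testing the equation for $v$ with $\zeta\varphi$ gives
\begin{align*}
V(\theta r)={}&\iint\bigl[v\varphi\zeta_s+\bar av\nabla\zeta\cdot\nabla\varphi
-\varphi(a\nabla v-v\nabla w)\cdot\nabla\zeta\bigr]\\
&+\iint\zeta\,[(\bar a-a)\nabla v+v\nabla w]\cdot\nabla\varphi
+\iint\zeta\varphi vG-\int\!\!\int_\Sigma\zeta\varphi v\,\partial_nw .
\end{align*}
By \eqref{RH}, the first integral is at most $C_0V(r)$, with $C_0$ independent
of $\theta$. By \eqref{RH}, \eqref{small} and the $L^1$ trace inequality, the
other terms are at most $C_\theta(\sigma'+r^2+Lr)V(r)$. We fix first $\theta$
and then $\sigma$ so that $V(\theta r)\le\theta^{-1/2}V(r)$ for every good
$r$. For the other radii we use $V(\theta r)\le CV(r)$.

Since $(\partial_s-\Delta)w^2+2|\nabla w|^2\le C$, we have
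\[
\int_{t_0-\tau/4}^{t_0}\int_\Omega\cH_\Omega(x_0,y,t_0-s)|\nabla w|^2\,dy\,ds
\le C.
\]
By \eqref{kernel}, each radius $\theta^ir_0$ that is not good contributes a
fixed positive amount to this integral. The corresponding time intervals have
bounded overlap, so there are at most $C$ such radii. Together with
\eqref{Lp}, this gives $V(r)\le CL^\kappa r^{-1/2}$ for all
$r\le\sqrt\tau/2$. Now use the gradient bound in \eqref{kernel} in Duhamel's
formula for $w$. The dyadic region $d\simeq r$ contributes at most
$CL^\kappa r^{1/2}$ to $|\nabla w|$. Summation proves \eqref{grad} with
$p_1=\infty$.

\emph{Step 3: iteration.} For $j\ge p$ and $y=v^{j/2}$, \eqref{W} gives
\[
\frac d{dt}\|y\|_2^2+\frac{4(j-1)}j\|\nabla y\|_2^2
\le2j\int y|\nabla y||\nabla w|+jL\int_\Sigma y^2+Cj\|y\|_2^2 .
\]
By \eqref{trace}, \eqref{grad} and the Gagliardo--Nirenberg inequality,
\[
\frac d{dt}\|y\|_2^2+C^{-1}\|\nabla y\|_2^2\le C_S(jL)^\kappa\|y\|_2^2.
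\]
Moser's iteration with $j=p(1+2/N)^i$ and cut-off functions in time, started
from \eqref{Lp}, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Comparison with the logistic equation gives
$u\le\max\{\lambda,\|u_0\|_\infty\}$ and the assertion on $u$. We may assume
$v_0\not\equiv0$. Let $T_{\max}$ be the existence time,
$\tau=\min\{1,T_{\max}/4\}$, and $\bar v=\max_{[0,T]}\|v\|_\infty$ for
$T<T_{\max}$. Lemmas \ref{interface} and \ref{bound} give
\[
\|v(t)\|_\infty\le C\log^\kappa(e+\bar v)\qquad(3\tau\le t\le T).
\]
Thus $\bar v$ is bounded independently of $T$, and $T_{\max}=\infty$ by (R).
For large times we may take $\tau=1$ and $\bar u=2\lambda$. Then
$v_\infty=\limsup\|v(t)\|_\infty$ satisfies
$v_\infty\le C\log^\kappa(e+v_\infty)$, with $C$ independent of the data.
\end{proof}

From now on, an \emph{entire solution} is a bounded nonnegative solution
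defined for all $t\in\mathbb R$. Let $\nu$ be the first positive Neumann
eigenvalue of $-\Delta$ in $\Omega$, and let $\gamma=\min\{1,\nu/2\}$. We set
\[
m(t)=\av{w(t)}_\Omega,\qquad \hm(t)=\sup_{s\le t}e^{-\gamma(t-s)}m(s),\qquad
M(t)=\int v(t).
\]

\begin{cor}\label{entire}
Let $N=2$ and $\lambda\le1$. Every entire solution satisfies $u\le\lambda$ and,
with $S=e+\hm(t)$,
\begin{gather*}
\|w(t)\|_\infty\le C\hm(t),\qquad
\|v(t)\|_\infty+\|\nabla w(t)\|_\infty\le CS^\kappa,\\
\partial_nw(t)\ge-CS\log S\quad\text{on }\Sigma.
\end{gather*}
The constants $C$ and $\kappa$ are independent of $\alpha$, $\lambda$ and the
solution.
\end{cor}

\begin{proof}
Comparison gives $u\le\lambda$ and
$w(t)\le e^\lambda e^{\Delta}w(t-1)\le C\hm(t)$. Note that
$\hm(s)\le e^{t-s}\hm(t)$ for $s\le t$. Let $h(t)=\log(e+\|v(t)\|_\infty)$.
Lemmas \ref{interface} and \ref{bound} give
\[
h(t)\le C\log S+\kappa\log\max_{[t-2,t]}h\le C\log S+\tfrac12\max_{[t-2,t]}h .
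\]
Since $h$ is bounded, backward iteration yields
$h(t)\le C\sum_{i\ge0}2^{-i}(\log S+2i)\le C\log S$. The remaining estimates
follow from Duhamel's formula and Lemma \ref{interface}.
\end{proof}

\section{Main results on the large time behavior}
In the rest of the paper $N=2$ and $\mu>0$. The data $\Omega,\Omega_0,b,c,\mu$
are fixed but arbitrary, and constants are independent of $\alpha$ and
$\lambda$. The exponent $\kappa$ is now the one in Corollary \ref{entire}. Put
\[
A_0=\mu\frac{|\Omega_1|}{|\Omega_0|},\qquad
B=\mu\frac{|\Omega|}{|\Omega_0|}=A_0+\mu .
\]
We first identify the candidates for the limits of solutions.

\begin{prop}\label{branch}
There is $\lambda_1>0$ such that, for each large $\alpha$, there is a number
\[
\lambda_*(\alpha)=2\sqrt{A_0/\alpha}+O(1/\alpha)
\]
with the following properties. For $\lambda_*\le\lambda\le\lambda_1$,
\eqref{P} has positive steady states $\U_\pm=(u_\pm,v_\pm)$, which coincide if
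and only if $\lambda=\lambda_*$. The means $m_-\le m_+$ of $\alpha u_\pm$
satisfy
\[
\lambda=\frac{m_\pm}\alpha+\frac{A_0+O(\lambda)}{m_\pm},\qquad
u_\pm=\frac{m_\pm+O(1)}\alpha,\qquad v_\pm=\frac{B+O(\lambda)}{b\,m_\pm}.
\]
The state $\U_-$ is unstable. If $\lambda>\lambda_*$, then $\U_+$ is
asymptotically stable in $X$.
\end{prop}

Our main theorem states that these states and $(0,\mu)$ account for the
behavior of all solutions.

\begin{thm}\label{main}
There are $\alpha_0\ge e$ and $\varepsilon_0>0$ with the following property.
Suppose that
\begin{equation}\label{range}
\alpha\ge\alpha_0,\qquad0<\lambda\le\varepsilon_0(\log\alpha)^{-4}.
\end{equation}
Then, for all nonnegative $(u_0,v_0)\in X$ with $v_0\not\equiv0$, the solution
of \eqref{P} converges in $X$ to a steady state as $t\to\infty$.
\begin{enumerate}[{\rm(i)}]
\item If $\lambda<\lambda_*(\alpha)$, the limit is $(0,\mu)$.
\item If $\lambda=\lambda_*(\alpha)$, the limit is $(0,\mu)$ or $\U_-=\U_+$.
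\item If $\lambda>\lambda_*(\alpha)$, the limit is $(0,\mu)$, $\U_-$ or $\U_+$.
The states $(0,\mu)$ and $\U_+$ are asymptotically stable. Every connected set
of such data that meets both of their basins contains a point whose solution
converges to $\U_-$.
\end{enumerate}
In particular, there are no other positive steady states and no nonstationary
positive periodic solutions.
\end{thm}

In biological terms, the directed flux creates a strong Allee effect in a prey
that grows logistically. A scarce prey is exterminated, since
$\lambda<\sigma_1$. An abundant prey draws the predators to the edge of the
protection zone, where they are lost according to \eqref{mass}. The predator
density then becomes inversely proportional to the prey density, and the total
predation saturates. For a fixed small $\lambda$, survival becomes possible
when $\alpha$ passes a value close to $4A_0/\lambda^2$.

\begin{rem}
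For fixed small $\lambda$, \eqref{range} allows $\alpha$ up to
$\exp((\varepsilon_0/\lambda)^{1/4})$. The logarithmic restriction is used only
in Lemma \ref{entry}. We do not know whether it can be removed, or whether
Theorem \ref{main} holds for $N\ge3$. Lemma \ref{identity} uses the equality of
the two random diffusion rates in \eqref{P}.
\end{rem}

\section{Proof of Proposition \ref{branch}}
\subsection{The branch of positive stationary solutions}
We adapt the reduction used for the limiting system in \cite[Section 6]{KO},
with the mean $m$ of $w$ as the parameter. Put $\epsilon=1/m$ and
$\beta=m/\alpha$. We seek a steady state in the form
\[
w=m+\varphi,\qquad v=\epsilon(y+\epsilon\psi),\qquad\lambda=\beta+\epsilon A.
\]
Here $A,y\in\mathbb R$, and $\varphi,\psi\in W^{2,q}$ have mean zero and satisfy
the Neumann conditions. The stationary equations become
\begin{equation}\label{red}
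\begin{aligned}
&\Delta\varphi+(1+\epsilon\varphi)\{A-\beta\varphi-b\1(y+\epsilon\psi)\}=0,\\
&(1+\epsilon+\epsilon\varphi)\Delta\psi+(y+\epsilon\psi)
\{\mu-\Delta\varphi+c\beta(1+\epsilon\varphi)-\epsilon(y+\epsilon\psi)\}=0.
\end{aligned}
\end{equation}
Regard $\epsilon$ and $\beta$ as independent. At $\epsilon=\beta=0$, a solution
is given by $A=A_0$, $y=B/b$, $\psi=0$ and $\Delta\varphi=B\1-A_0$. The
linearization there is
\[
(A,y,\varphi,\psi)\mapsto
\bigl(\Delta\varphi+A-b\1y,\ \Delta\psi-(B/b)\Delta\varphi\bigr).
\]
This is an isomorphism onto $L^q(\Omega)\times L^q(\Omega_1)$. Indeed, the two
solvability conditions prescribe $A-by|\Omega_1|/|\Omega|$ and $A-by$. They
determine $A$ and $y$, and then $\varphi$ and $\psi$.

The implicit function theorem gives a solution of \eqref{red} that is smooth in
$(\epsilon,\beta)$ near $(0,0)$. Thus there are $m_0,\beta_0>0$ such that, for
$m_0\le m\le\beta_0\alpha$, we have a positive steady state
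$\U_m=(u_m,v_m)=(w_m/\alpha,v_m)$ for the growth rate
\[
\Lambda(m)=\frac m\alpha+\frac1mA\Bigl(\frac1m,\frac m\alpha\Bigr),
\qquad A\ge\frac{A_0}2 .
\]
Let $D=m\,d/dm=\beta\partial_\beta-\epsilon\partial_\epsilon$. By smoothness and
\eqref{red}, we have the pointwise bounds
\begin{equation}\label{fam}
\begin{gathered}
|w_m-m|+|\nabla w_m|+|Dw_m-m|+|D\log v_m|\le C,\\
|\nabla\log v_m|+\Bigl|\frac{\Delta v_m}{v_m}\Bigr|\le\frac Cm,\qquad
|bw_mv_m-B|\le C\Bigl(\frac1m+\frac m\alpha\Bigr).
\end{gathered}
\end{equation}
If $1/m_0$ and $\beta_0$ are small, then
$D^2\Lambda=\beta+\epsilon(A_0+O(\epsilon+\beta))>0$. So $\Lambda$ is strictly
convex in $\log m$. Its values at the two endpoints are bounded below
independently of $\alpha$, while
\[
\lambda_*(\alpha):=\min\Lambda=2\sqrt{A_0/\alpha}+O(1/\alpha).
\]
Hence, for small $\lambda\ge\lambda_*$, the equation $\Lambda(m)=\lambda$ has
exactly the roots $m_-\le m_+$, which coincide only for $\lambda=\lambda_*$.
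They satisfy
\begin{equation}\label{roots}
A_0/(2\lambda)\le m_\pm<\alpha\lambda .
\end{equation}
The states $\U_\pm:=\U_{m_\pm}$ have the asserted expansions.

\subsection{A Lyapunov functional}
Let $R\ge1$ be so large that $m\int v_m\le R/2$ along the branch. Let $2<r<4$
and $1/r+1/r'=1/2$. For $m_1\ge m_0$, denote by $\cR$ the set of positive
$(u,v)\in X$ such that
\[
m_1\le m\le2\alpha\lambda,\qquad mM\le R,\qquad
\|w-m\|_\infty+\|\nabla w\|_{r'}+\|mv\|_r\le m^{1/8}.
\]
We compare a point of $\cR$ with the steady state that has the same mean. Put
\[
\phi=w-w_m,\qquad\eta=v/v_m,\qquad\bar\eta=\av\eta_{\Omega_1},\qquad
\varrho=\lambda-\Lambda(m),
\]
and define
\begin{gather*}
\cV_0=\frac12\|\nabla\phi\|_2^2+B\int(\eta-1-\log\eta),\qquad
\cV_1=(1-\bar\eta)\av\phi_{\Omega_0},\\
\cV_2=\int_{m_0}^m(\Lambda(s)-\lambda)\frac{ds}s,\qquad
\cD^2=\|\Delta\phi\|_2^2+m\|\nabla\log\eta\|_2^2+(\bar\eta-1)^2 .
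\end{gather*}
The second term of $\cV_0$ is Volterra's classical function. The cross term
$\cV_1$ uses the protection zone to damp $\bar\eta-1$.

\begin{lem}\label{lyap}
Given $R$ and $r$, there are $k_1,k_2,C>0$ with the following property. If
$m_1$ is large and $\lambda$ is small, then $\cV=\cV_0+k_1\cV_1+k_2\cV_2$
satisfies
\[
\cV'\le-C^{-1}(\cD^2+\varrho^2)
\]
along solutions in $\cR$. Moreover,
$\cV_0+k_1\cV_1\ge C^{-1}(\|\nabla\phi\|_2^2+\|\eta-1\|_2^2)$ if $\eta\le2$.
\end{lem}

\begin{proof}
Write $P=\|\Delta\phi\|_2$, $\omega=\lambda+m^{-1/4}$ and
$\cE=|\varrho|+\omega\cD$. In $\cR$ we have $m/2\le a\le2m$,
$u+u_m\le C\lambda$, $\bar\eta\le C$, $\|\eta\|_r\le Cm^{1/8}$ and
\begin{equation}\label{phi}
\|\phi\|_\infty\le C\min\{P,m^{1/8}\}.
\end{equation}
The Sobolev--Poincar\'e inequality in the plane gives
\begin{equation}\label{eta}
\|\eta-\bar\eta\|_r\le C\|\nabla\eta\|_{2r/(r+2)}
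\le C\|\eta\|_r\|\nabla\log\eta\|_2\le Cm^{-3/8}\cD .
\end{equation}
In particular, $\|\eta-1\|_r\le C\cD$.

We first derive the equations for $m$, $\phi$ and $\eta$. The stationary
equation for $w_m$ yields
\[
w_t=\Delta\phi+\varrho w_m+\phi(\lambda-u-u_m-b\1v)-b\1w_mv_m(\eta-1).
\]
The third term has $L^2$ norm at most $C\omega P$. Taking the mean, we get
\begin{equation}\label{meq}
m'/m=\varrho+O(\cD/m).
\end{equation}
Now $\phi_t=w_t-(m'/m)Dw_m$ has mean zero, and both $w_m$ and $Dw_m$ are
constant in space up to $O(1)$. Since $B|\Omega_1|/|\Omega|=A_0$, \eqref{fam}
gives
\begin{equation}\label{phieq}
\phi_t=\Delta\phi-B\1(\eta-1)+A_0(\bar\eta-1)+e_1,\qquad\|e_1\|_2\le C\cE .
\end{equation}
Similarly, the stationary equation for $v_m$ yields
\begin{equation}\label{etaeq}
\eta_t=\nabla\cdot(a\nabla\eta)+h\cdot\nabla\eta+\eta(e_2-\Delta\phi),
\qquad\partial_n\eta=0,
\end{equation}
where $h=2a\nabla\log v_m-\nabla w$ and
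\[
e_2=\phi\frac{\Delta v_m}{v_m}+\frac{c\phi}\alpha-v_m(\eta-1)
-\frac{m'}mD\log v_m .
\]
By \eqref{fam} and \eqref{meq}, $\|h\|_{r'}\le Cm^{1/8}$ and
$\|e_2\|_2\le C\cE$.

Multiply \eqref{phieq} by $-\Delta\phi$ and \eqref{etaeq} by $B(1-1/\eta)$. The
terms $\pm B\int(\eta-1)\Delta\phi$ cancel. Also
$\int|(\eta-1)h\cdot\nabla\log\eta|\le Cm^{-3/8}\cD^2$. Therefore
\[
\cV_0'\le-P^2-\frac B2m\|\nabla\log\eta\|_2^2+C\cD\cE .
\]
By \eqref{eta}, \eqref{phieq} and \eqref{etaeq},
\begin{gather*}
\av\phi_{\Omega_0}'=A_0(\bar\eta-1)+O(P+\cE),\\
|\bar\eta'|\le Cm^{-1/4}\cD+C(1+m^{-3/8}\cD)(P+\cE).
\end{gather*}
Using both bounds in \eqref{phi}, we obtain
\[
\cV_1'\le-\frac{A_0}2(\bar\eta-1)^2+CP^2+C\cD\cE .
\]
Fix $k_1$ so small that the last assertion of the lemma holds and
\[
(\cV_0+k_1\cV_1)'\le-C^{-1}\cD^2+C\cD(|\varrho|+\omega\cD).
\]
By \eqref{meq}, $\cV_2'\le-\varrho^2+C|\varrho|\cD/m$. The result follows on
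choosing first $k_2$ large and then $\omega$ small.
\end{proof}

We can now finish the proof of Proposition \ref{branch}. Fix $R,r,m_1$ as in
the lemma. By \eqref{fam} and \eqref{roots}, the points $\U_\pm$ are interior to
$\cR$ when $\lambda$ is small. They are the only points of $\cR$ where
$\cD=\varrho=0$. LaSalle's principle therefore gives:
\begin{itemize}
\item[(L)] A forward or backward orbit contained in a compact subset of $\cR$
converges to $\U_-$ or $\U_+$. In particular, such an orbit exists only if
$\lambda\ge\lambda_*$.
\end{itemize}
If $\lambda>\lambda_*$, then $\U_+$ is a strict local minimum of $\cV$. Suppose
that orbits starting arbitrarily near $\U_+$ reach the boundary of a fixed small
ball about it. By (R), the first exit points accumulate at a point of this
boundary where $\cV\le\cV(\U_+)$, which is impossible. So $\U_+$ is stable, and
it is asymptotically stable by (L). For $m<m_-$ we have $\cV(\U_m)<\cV(\U_-)$.
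By (L), the orbit starting at $\U_m$ cannot stay in a small ball about $\U_-$.
Hence $\U_-$ is unstable. \qed

\section{Proof of Theorem \ref{main}}
\subsection{A priori estimates when the prey is abundant}
We consider positive entire solutions and put
\[
g=\log w,\qquad E=\frac12\|\nabla g\|_2^2+b\int\frac va .
\]
We use the following inequality of Brezis--Wainger type \cite{BW}: for
$0<\rho\le1/2$,
\begin{equation}\label{log}
\|f-\av f_\Omega\|_\infty
\le C\bigl(|\log\rho|^{1/2}\|\nabla f\|_2+\rho\|\nabla f\|_\infty\bigr).
\end{equation}
It follows by splitting the bound
$|f(x)-\av f_\Omega|\le C\int|\nabla f(y)||x-y|^{-1}dy$ at $|x-y|=\rho$.

Given large constants $K$ and $m_2$, we call the solution \emph{calm at time
$s$ with level $\delta$} if $W=m(s)$ satisfies
\[
W\ge m_2,\qquad\hm(s)\le2W,\qquad E(s)\le\delta^2,\qquad
\frac KW\le\delta\le\frac1{K\log^2W}.
\]

\begin{lem}\label{contract}
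There is $T\ge4$ with the following property. Let $K$ be large, let $m_2$ be
large depending on $K$, and let $\lambda\le1/(10T)$. If the solution is calm at
$s$ with level $\delta$, then on $[s,s+T]$
\[
E\le2\delta^2,\qquad|\log(m/W)|\le1/10,\qquad\hm\le2W,\qquad W/4\le w\le2W.
\]
Moreover, $\|v\|_2\le CW\delta^2\log W$ on $[s+1,s+T]$. Finally, there is
$s'\in[s+T/2,s+T-1]$ with $E(s')\le\delta^2/4$ and $\hm(s')\le2m(s')$.
\end{lem}

\begin{proof}
In this proof $C$ is independent of $T$ and $K$, and $\ell=\log W$. Since
$m'\le\lambda m$, we have $m\le e^{1/10}W$ and $\hm\le2W$ on $[s,s+T]$. We work
on the maximal subinterval $[s,t_1]$ on which $E\le4\delta^2$ and $m\ge W/2$.
By Corollary \ref{entire}, $\|\nabla w\|_2\le CW\delta$ there. Then \eqref{log}
with $\rho=W^{-\kappa}$ gives
\[
\|w-m\|_\infty\le CW\delta\ell^{1/2}+C\le W/4 .
\]
Thus $W/4\le w\le2W$.

\emph{Step 1: concentration of the predator.} Let $z=v/w$ and $I=\int wz^2$.
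Note that
\begin{equation}\label{z1}
\|z\|_1\le CM/W\le CE\le C\delta^2 .
\end{equation}
Lemma \ref{identity} for $\Phi=v^2/w$ and Corollary \ref{entire} give
\begin{align*}
I'+2\int aw|\nabla z|^2
&=-\int_\Sigma(2w+1)z^2\partial_nw+\int wz^2(2G-F)\\
&\le CW^2\Bigl(\ell\int_\Sigma z^2+\|z\|_2^2+\|z\|_3^3\Bigr).
\end{align*}
In the plane, $\|z\|_3^3\le C\|z\|_1\|z\|_{H^1}^2$ and
$\|z\|_2^2\le C\|z\|_1\|z\|_{H^1}$. The first inequality, \eqref{trace} and
\eqref{z1} give $I'+C^{-1}W^2\|z\|_{H^1}^2\le CW^2\ell^2\|z\|_2^2$. The second
then gives
\begin{equation}\label{Ieq}
I'+\frac{I^2}{C\|z\|_1^2}\le CW\ell^2I .
\end{equation}
By \eqref{z1} and comparison with an ordinary differential equation,
\begin{equation}\label{Ibound}
I(t)\le C\delta^4\bigl((t-s)^{-1}+W\ell^2\bigr).
\end{equation}
This yields the asserted bound for $\|v\|_2$.

For $t-s\le W^{-2\kappa-4}$ we use instead $I\le CW^{2\kappa}$. As
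$\delta\ge1/W$, the integral of $I$ over $t\le s+1/W$ is at most
$C\delta^4\ell^2$. For later times, \eqref{Ieq} and Young's inequality give
\[
I'+W\ell^2I\le CW^2\ell^4\|z\|_1^2\le CW\ell^4\delta^2M.
\]
Integrating from $s+1/W$ and using \eqref{Ibound} at that time, we conclude
that
\begin{equation}\label{Iint}
\int_s^tI\le C\ell^2\delta^2\Bigl(\delta^2+\int_s^tM\Bigr).
\end{equation}

\emph{Step 2: the energy identity.} We have $g_t=\Delta g+|\nabla g|^2+F$.
Since $\int\Delta v=0$ and $w/a+w/a^2=1-a^{-2}$,
\begin{align*}
\frac12\frac d{dt}\|\nabla g\|_2^2
&=-\|\Delta g\|_2^2-\int_\Omega|\nabla g|^2\Delta g-\int_\Omega u|\nabla g|^2
+b\int v\Delta g,\\
\frac d{dt}\int\frac va
&=-\int(1-a^{-2})v(\Delta g+|\nabla g|^2)+\int\frac va\Bigl(G-\frac waF\Bigr).
\end{align*}
In $E'$, the terms containing $v\Delta g$ cancel except for
$b\int a^{-2}v\Delta g$. Ladyzhenskaya's inequality gives
$\|\nabla g\|_4^2\le C\delta\|\Delta g\|_2$. Hence
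\begin{equation}\label{Eeq}
E'+\tfrac12\|\Delta g\|_2^2\le CM/W+CI .
\end{equation}

\emph{Step 3: the effect of the protection zone.} The function
$J=\av g_{\Omega_0}-\av g_{\Omega_1}$ satisfies $|J|\le C\delta$ and
$J'=bM/|\Omega_1|+O(\|\Delta g\|_2)$. With
$\Pi(t)^2=\int_s^t\|\Delta g\|_2^2$, it follows that
\begin{equation}\label{Mint}
\int_s^tM\le C(\delta+\sqrt T\,\Pi).
\end{equation}
Since $1/W+\ell^2\delta^2\le2\delta/K$, \eqref{Iint}--\eqref{Mint} yield
\[
E(t)+\tfrac12\Pi^2\le\delta^2+CK^{-1}\delta(\delta+\sqrt T\,\Pi).
\]
If $K$ is large compared with $T$, then $E+\Pi^2/4\le2\delta^2$ and
$\int_s^tM\le C\sqrt T\delta$. As $u\le\lambda$, we have $m'\ge-CMm$, and so
$m\ge e^{-1/10}W$. Therefore $t_1=s+T$.

Finally, $E\le C\|\Delta g\|_2^2+CM/W$ gives
\[
\int_s^{s+T}E\le C\delta^2(1+\sqrt T/K)\le C\delta^2.
\]
If $T$ was chosen large, there is $s'\in[s+T/2,s+T-1]$ with
$E(s')\le\delta^2/4$. Also
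$\hm(s')\le W\max\{2e^{-\gamma T/2},e^{1/10}\}\le2m(s')$.
\end{proof}

We fix $T$, $K$ and $m_2$. By \eqref{fam}, we may also require that
\begin{equation}\label{Kbig}
E(\U_m)\le K^2/(2m^2),\qquad K^2\log^2m\le m\qquad(m\ge m_2).
\end{equation}

\begin{lem}\label{absorb}
There are $R$ and $r$ such that the following holds for every large $m_1$.
Suppose that the solution is calm at $s$ and that $m\ge m_1$ on $[s,t_2)$. Then
$\hm\le3m$ on this interval. If $t_2=\infty$, the solution lies in $\cR$ for all
large $t$. If in addition the level at $s$ is $K/m(s)$, it lies in $\cR$ for all
$t\ge s+2$.
\end{lem}

\begin{proof}
If $s'<t_2$ in Lemma \ref{contract}, the solution is calm at $s'$ with level
$\max\{\delta/2,K/m(s')\}$. Iteration proves the first assertion.

Let $t_2=\infty$. At each step, the product of the level and $m$ is multiplied
by at most $e^{1/10}/2$ until it equals $K$, and then it stays equal to $K$.
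Successive intervals overlap by at least one unit of time. So, from one unit of
time after the product reaches $K$,
\[
mM\le R,\qquad\|\nabla w\|_2\le C,\qquad\|mv\|_2\le C\log m
\]
with a fixed $R$. Choose $r\in(2,4)$ with $(\kappa+1)(1-2/r)\le1/10$.
Interpolation with Corollary \ref{entire} gives
$\|mv\|_r\le Cm^{1/10}\log m$. Moreover, $wF$ differs from a spatial constant by
$O(\log m)$ in $L^2$. Duhamel's formula on $[t-1,t]$ and the bound
$\|\nabla e^{\tau\Delta}\|_{L^2\to L^{r'}}\le C\tau^{-1+1/r'}$ give
\[
\|w-m\|_\infty+\|\nabla w\|_{r'}\le C\log m .
\]
For large $m_1$ these estimates place the solution in $\cR$.
\end{proof}

The next lemma allows us to treat arbitrary initial data.

\begin{lem}\label{entry}
Assume \eqref{range} with small $\varepsilon_0$. If
$m(0)=W_0:=\sup_{\mathbb R}m\ge2m_2$, then the solution is calm at some time $s$
with $m(s)\ge W_0/2$.
\end{lem}

\begin{proof}
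Let $t_0=-1/(2\lambda)$. Since $m'\le\lambda m$, we have $m\ge W_0/2$ on
$[t_0,0]$. Also $\hm\le W_0$ and $w\le CW_0$. The equation for $w$ gives
\begin{gather*}
m'\le\lambda m-\frac b{|\Omega|}\int wv,\\
\frac12\frac d{dt}\|w-m\|_2^2+\|\nabla w\|_2^2
\le CW_0\Bigl(\lambda W_0+\int wv\Bigr).
\end{gather*}
Integrate both inequalities over $[t_0,0]$, and use $m(t_0)\le m(0)$ in the
first. We obtain
\[
\int_{t_0}^0\Bigl(\frac{\|\nabla w\|_2^2}{W_0^2}+\frac1{W_0}\int wv\Bigr)dt\le C.
\]
So the integrand is at most $C\lambda$ at some $s\in[t_0,0]$. Note that
$W_0\le\alpha\lambda\le\alpha$. By Corollary \ref{entire}, \eqref{log} and
\eqref{range},
\[
\|w(s)-m(s)\|_\infty\le CW_0(\lambda\log\alpha)^{1/2}+C\le W_0/4 .
\]
Hence $w(s)\ge W_0/4$ and $E(s)\le C\lambda$. By \eqref{range} and
\eqref{Kbig}, the level $\delta=\max\{\sqrt{C\lambda},K/m(s)\}$ is admissible.
\end{proof}

\subsection{Extinction when the prey is scarce}

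\begin{lem}\label{scarce}
For every $R_1>0$ there is $\epsilon>0$ such that, for all small $\lambda$ and
all $\alpha$, each entire solution with $v>0$ has the following properties.
\begin{enumerate}[{\rm(i)}]
\item If $\hm<R_1$ and $M\le\epsilon$ on $[t_1,t_2]$, then $M'\ge\mu M/2$ there
and $m(t_2)\ge\frac23m(t_1)$.
\item If $\hm<R_1$ and $M\ge\epsilon$ at some time, then the solution converges
to $(0,\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Constants may depend on $R_1$. Let $\hm(t)<R_1$ and $\tau\ge1$. By Corollary
\ref{entire} and (H), on $[t-\tau,t]$ we have $w+|\nabla w|+v\le C_\tau$ and
$M/C_\tau\le v\le C_\tau M$. With $\tau=1$ and \eqref{mass}, this gives at time
$t$
\begin{equation}\label{low}
-CMm\le m'\le(\lambda-M/C)m,\qquad
M'\ge(\mu-CM-C\|\nabla w\|_\infty)M .
\end{equation}
On $[t-\tau,t]$ we also have $|M'|\le C_\tau M$, and hence $v\le C_\tau M(t)$.
Since $\|w(t-\tau)\|_\infty\le Ce^{\gamma\tau}$ and $\gamma\le\nu/2$, Duhamel's
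formula gives
\[
\|\nabla w(t)\|_\infty\le Ce^{-\nu\tau/2}+C_\tau(\lambda+M(t)).
\]
Choose $\tau$ large, and then $\epsilon$ and $\lambda$ small. Then
$M'\ge\mu M/2$ whenever $\hm<R_1$ and $M\le\epsilon$. In case (i) it follows
that $\int_{t_1}^{t_2}M\le2\epsilon/\mu$, and \eqref{low} gives the bound for
$m(t_2)$ if $\epsilon$ is small.

For (ii), take $\lambda\le\epsilon/(2C)$. As long as $\hm<R_1$, the function $M$
cannot fall below $\epsilon$. Then $m$ decays exponentially by \eqref{low}, so
$\hm<R_1$ persists. The $\omega$-limit set therefore consists of entire
solutions with $u=0$ and $M\ge\epsilon$. By (H) and comparison with the logistic
equation, they satisfy $v\equiv\mu$.
\end{proof}

\subsection{Classification of the limit sets}
Fix $R,r$ by Lemma \ref{absorb}, and $m_1\ge m_2$ so that Lemmas \ref{lyap} and
\ref{absorb} apply. Fix $\epsilon$ by Lemma \ref{scarce} with $R_1=7m_1$.
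Finally, take $\varepsilon_0$ so small that all the preceding results apply
under \eqref{range}, and that
\[
\lambda<\min\{\nu,\ \sigma_1,\ A_0/(6m_1)\}.
\]
The linearization at $(0,\mu)$ is triangular, with diagonal entries
$\Delta+\lambda-b\mu\1$ and $\Delta-\mu$. Hence $(0,\mu)$ is asymptotically
stable.

Let $(u,v)$ be a solution with $v_0\not\equiv0$, and let $\cK$ be its
$\omega$-limit set. By Theorem \ref{global} and (R), $\cK$ is compact, and each
of its points lies on an entire solution in $\cK$. If $\cK$ contains an
asymptotically stable steady state, the solution converges to it. We therefore
assume that
\begin{equation}\label{assume}
(0,\mu)\notin\cK,\qquad\U_+\notin\cK\ \text{ if }\lambda>\lambda_*,
\end{equation}
and prove that $\lambda\ge\lambda_*$ and $\cK=\{\U_-\}$.

\emph{Step 1: $v>0$ on $\cK$.} By \eqref{W} and $a\ge1$,
\[
\frac d{dt}\int\log v\ge
\Theta:=-\frac14\|\nabla w\|_2^2-\int_\Sigma\partial_nw+\int_{\Omega_1}G ,
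\]
and $\Theta$ is continuous on $X$. Suppose that $\int\log v$ is not bounded
below on $[1,\infty)$. Choose $t_j\to\infty$ along which it tends to $-\infty$
and attains its minimum over $[1,t_j]$. Then $\Theta(t_j)\le0$. A subsequence of
the translates by $t_j$ converges to an entire solution with $\min v(0)=0$. By
(H), its second component vanishes identically. Its first component then
satisfies $\frac d{dt}\|\nabla u\|_2^2\le-2(\nu-\lambda)\|\nabla u\|_2^2$ on
$\mathbb R$, so $\nabla u=0$. Thus $\Theta\ge\mu|\Omega_1|$ in the limit, a
contradiction. Hence $\int\log v$ is bounded below, and $v>0$ on $\cK$ by (H).

\emph{Step 2: an entire solution in $\cK$ that is calm at $s$, with
$m(s)\ge2m_1$, satisfies $m>m_1$ on $[s,\infty)$.} Otherwise, let $t_2>s$ be the
first time with $m=m_1$, and let $t_1\in[s,t_2)$ be the last time before it with
$m=2m_1$. By Lemma \ref{absorb}, $\hm\le6m_1<R_1$ on $[t_1,t_2]$. By Lemma
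\ref{scarce}(i), $M>\epsilon$ somewhere in this interval. Lemma \ref{scarce}(ii)
then gives $(0,\mu)\in\cK$, contrary to \eqref{assume}.

\emph{Step 3: $\lambda\ge\lambda_*$ and $\U_-\in\cK$.} Take an entire solution
in $\cK$ with $m(0)=W_0:=\max_\cK m$. Suppose that $W_0<4m_1$. Then $\hm<R_1$ at
all times. By Lemma \ref{scarce}, $M$ reaches $\epsilon$ and the solution
converges to $(0,\mu)$, contrary to \eqref{assume}. So $W_0\ge4m_1$. By Lemma
\ref{entry}, Step 2 and Lemma \ref{absorb}, the solution eventually stays in the
compact set $\cK\cap\cR$. The claim follows from (L) and \eqref{assume}.

\emph{Step 4: $\cK=\{\U_-\}$.} We use the Butler--McGehee argument (see
\cite{SW}). Suppose that $\cK\ne\{\U_-\}$, and take a small closed ball
$\mathcal B\subset\cR$ about $\U_-$ that does not contain $\cK$. The original
orbit comes arbitrarily close to $\U_-$ at arbitrarily late times, and leaves
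$\mathcal B$ afterwards. By continuous dependence, the time needed to leave
tends to infinity. Translating by the exit times, we obtain an entire solution
$\U$ in $\cK$ with
\[
\U(t)\in\mathcal B\quad(t\le0),\qquad\U(0)\in\partial\mathcal B .
\]
By \eqref{roots}, $m_->3m_1$. If $\mathcal B$ is small, \eqref{Kbig} shows that
$\U$ is calm at time $-2$ with level $K/m(-2)$, and $m(-2)\ge2m_1$. By Step 2
and Lemma \ref{absorb}, $\U(t)\in\cK\cap\cR$ for all $t\in\mathbb R$. By (L) and
\eqref{assume}, $\U(t)\to\U_-$ as $t\to\pm\infty$. So $\cV$ is constant along
$\U$, and Lemma \ref{lyap} gives $\U\equiv\U_-$. This contradicts
$\U(0)\in\partial\mathcal B$.

We have shown that every solution converges, and that the possible limits are
those listed in (i)--(iii). In case (iii), the basins of $(0,\mu)$ and $\U_+$
are disjoint, and they are relatively open by asymptotic stability and
continuous dependence. A connected set that meets both must contain a point
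outside their union, and the solution starting there converges to $\U_-$. This
completes the proof of Theorem \ref{main}. \qed

\end{document}
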